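\documentclass{amsart}
\usepackage{amscd,amssymb,amsmath,hyperref}

\newcommand{\C}{{\mathbb C}}
\newcommand{\p}{{\mathbb P}}
\newcommand{\A}{{\mathcal A}}
\newcommand{\OO}{{\mathcal O}}
\newcommand{\TT}{{\mathcal T}}
\newcommand{\m}{{\mathfrak m}}
\newcommand{\pp}{{\mathfrak p}}
\newcommand{\rr}{{\mathfrak r}}
\newcommand{\Sb}{{\overline S}}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\pdim}{pdim}
\DeclareMathOperator{\HS}{HS}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{definition}
\newtheorem{exm}[thm]{Example}

\begin{document}

\title[Logarithmic vector fields and hypersurface configurations]{Logarithmic vector fields for hypersurface configurations in any dimension}
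\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\A$ and $C$ be reduced divisors without common component in a smooth complex variety. We show that the cokernel of the restriction of $\Der(\log \A\cup C)$ to $C$ is $(J_{\A\cup C}:I_C^2)/J_\A$, up to twist. If the Jacobian scheme of $\A$ has no associated point of codimension at least three on $C$, as is the case on a surface or when $\A$ is free, then the restriction is onto exactly when $\A\cup C$ is quasihomogeneous along the codimension two components of $\Sing(\A)$ lying in $C$. We prove that the hypothesis on the Jacobian scheme is optimal. This extends the exact sequence of Schenck, Terao and Yoshinaga from smooth plane curves to singular hypersurfaces in every dimension. As an application, we obtain addition-deletion and division theorems for free hypersurfaces in $\p^d$.
\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}
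Throughout, $X$ is a smooth complex algebraic variety of dimension $d\ge2$. The following objects go back to Saito \cite{slog}.

\begin{defn}
Let $Y\subseteq X$ be a reduced divisor with local equation $h$. The sheaf $\Der(\log Y)\subseteq\TT_X$ consists of the vector fields $\theta$ with $\theta(h)\in\langle h\rangle$. The Jacobian ideal $J_Y=J_h$ is generated by $h$ and its partial derivatives, and it defines the Jacobian scheme $\Sigma_Y$.
\end{defn}

These fit into an exact sequence
\begin{equation}\label{basic}
0\longrightarrow \Der(\log Y)\longrightarrow \TT_X\longrightarrow \OO_Y(Y)\longrightarrow \OO_{\Sigma_Y}(Y)\longrightarrow 0,
\end{equation}
so $\Der(\log Y)$ is reflexive, hence locally free in codimension two. The divisor $Y$ is \emph{free} at $p$ if $\Der(\log Y)_p$ is a free module. In that case $\Sigma_Y$ is, near $p$, empty or Cohen--Macaulay of codimension two. By Saito's criterion \cite{slog}, $d$ logarithmic vector fields form a basis at $p$ exactly when their determinant is a unit times $h$.

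For $Y\subseteq\p^d$, let $S=\C[x_0,\ldots,x_d]$ and let $D(Y)$ be the $S$--module of logarithmic vector fields of the cone over $Y$, graded by the degree of the coefficients. If $D(Y)\simeq\bigoplus_{i=0}^d S(-b_i)$, then $Y$ is \emph{free with exponents} $(b_0,\ldots,b_d)$, and $\sum b_i=\deg Y$.

\subsection{Addition-Deletion theorems}
Fix reduced divisors $\A$ and $C$ in $X$ with no common component, and with local equations $g$ and $f$. Write $\Der(\log\A|_C)$ for the sheaf of derivations of $\OO_C$ which preserve the ideal $g\OO_C$. If $C$ is smooth, this is the sheaf of logarithmic vector fields of the divisor $R=(\A\cap C)_{red}$ on $C$. For a smooth curve $C$ it is $\OO_C(-K_C-R)$. Multiplication by $f$ and restriction to $C$ give a complex
\begin{equation}\label{seq}
0\longrightarrow \Der(\log\A)(-C)\stackrel{\cdot f}{\longrightarrow}\Der(\log\A\cup C)\stackrel{\rho}{\longrightarrow}\Der(\log\A|_C)\longrightarrow0 .
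\end{equation}
For hyperplane arrangements, this complex underlies Terao's addition-deletion theorem \cite{t} and Abe's division theorem \cite{adiv}. It is exact for lines in $\p^2$ \cite{cmh}, and \cite{cmh2} treats quasihomogeneous configurations of lines and conics. Our starting point is the following result.

\begin{thm}[Schenck--Terao--Yoshinaga, \cite{sty}]\label{STY}
If $C$ and the components of $\A$ are smooth curves in $\p^2$, and $\A$ and $\A\cup C$ have only quasihomogeneous singularities, then \eqref{seq} is exact.
\end{thm}

The authors of \cite{sty} ask whether this extends to other surfaces and to higher dimensions; a remark in their published version discusses irreducible plane curves $C$. For a smooth plane curve $C$ and an arbitrary reduced plane curve $\A$, Dimca \cite[Theorem 2.3]{dim} computed the degree of the image of $\rho$. The correction term in his formula is nonnegative by Hefez--Hernandes \cite{hh}. Further results in $\p^2$ appear in \cite{mac,pok}.

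In higher dimension, the results we know of concern hyperplanes. Abe proved that $\rho$ is onto when $\A$ is a free arrangement, and that under a condition on local projective dimensions, surjectivity can be tested in codimension three \cite[Theorems 1.13 and 1.8]{apd}. Abe--Kawanoue \cite{ak} bound the cokernel for arrangements in $\C^3$.

\subsection{Statement of results}
The word-for-word analogue of Theorem~\ref{STY} already fails for planes in $\p^3$.

\begin{exm}\label{firstex}
In an affine chart of $\p^3$, take $g=xyz(x+y+z)$ and $f=x+y$. The field $\theta=x\partial_x+y\partial_y$ is tangent to $C$ and satisfies $\theta(g)=2g+xyz\cdot f$, so it induces a section of $\Der(\log\A|_C)$. This section does not lift at the origin. The obstruction is the class of $xyz$ modulo $J_\A$, which is supported at an embedded point of $\Sigma_\A$.
\end{exm}

Our main theorem shows that only two things can obstruct exactness: associated points of $\Sigma_\A$ of codimension at least three, and the failure of the following condition.

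\begin{defn}
A reduced divisor $Y$ is quasihomogeneous along a codimension two component $W$ of $\Sing(Y)$ if, in some analytic coordinates $x,y,t_1,\ldots,t_{d-2}$ at some point of $W$, it is defined by a weighted homogeneous polynomial in $x,y$ alone, with positive weights. The pair $(\A,C)$ satisfies {\rm(Q)} if $\A\cup C$ is quasihomogeneous along each codimension two component of $\Sing(\A)$ which is contained in $C$.
\end{defn}

Condition (Q) holds for hyperplane arrangements and in the setting of Theorem~\ref{STY}. It places no restriction on the points where $\A$ is smooth.

\begin{thm}\label{main}
Let $\A$ and $C$ be any reduced divisors in $X$ with no common component.
\begin{enumerate}
\item The complex \eqref{seq} is exact except possibly on the right, and
\[
\coker\rho\simeq\frac{J_{\A\cup C}:I_C^2}{J_\A}\otimes\OO_X(\A-C).
\]
In particular, \eqref{seq} is exact if and only if $J_{\A\cup C}:I_C^2=J_\A$.
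\item Let $W\subseteq C$ be a codimension two component of $\Sing(\A)$. Then $\rho$ is onto at the generic point of $W$ if and only if $\A\cup C$ is quasihomogeneous along $W$.
\item Suppose that $C$ contains no associated point of $\Sigma_\A$ of codimension at least three in $X$. This holds if $X$ is a surface, or if $\A$ is free at the points of $C$. Then \eqref{seq} is exact if and only if $(\A,C)$ satisfies {\rm(Q)}.
\end{enumerate}
\end{thm}

So on any smooth surface, and for arbitrarily singular curves, \eqref{seq} is exact precisely when $\A\cup C$ is quasihomogeneous at the points of $C\cap\Sing(\A)$.

The hypothesis in (3) is the best possible condition on $\A$. Let $J_\A^{un}$ be the intersection of the codimension two primary components of $J_\A$, or $\OO_X$ if there are none.

\begin{thm}\label{sharp}
Let $\A\subseteq\p^d$ be a reduced hypersurface. If $(\A,C)$ satisfies {\rm(Q)}, then $J_{\A\cup C}:I_C^2\subseteq J_\A^{un}$, and equality holds for some such $C$. Hence \eqref{seq} is exact for every $C$ satisfying {\rm(Q)} if and only if $\Sigma_\A$ has no associated point of codimension at least three.
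\end{thm}

We turn to freeness. Let $\A,C\subseteq\p^d$ have degrees $m,n$ and put $\Sb=S/\langle f\rangle$. Let $D(\A|_C)$ be the graded module of derivations of $\Sb$ preserving $g\Sb$. Let $D^*\subseteq D(\A|_C)$ consist of those derivations which lift locally to $D(\A\cup C)$ outside a closed set of codimension at least three in $\C^{d+1}$. By Theorem~\ref{main}, applied to the cones,
\[
D^*=D(\A|_C)\quad\text{whenever (Q) holds.}
\]
In general $D^*$ plays the role of the Euler restriction of \cite{atw}. Write $\tau(Y)$ for the degree of the codimension two part of $\Sigma_Y$. For integers $b_0,\ldots,b_d$ with sum $b$, set
\[
\tau(b_0,\ldots,b_d)=\tfrac12\Big(b(b-2)+\sum b_i^2\Big).
\]
This is the value of $\tau(Y)$ for a free $Y$ with these exponents.

\begin{thm}\label{division}
Let $\A,C\subseteq\p^d$ be any reduced hypersurfaces with no common component. Suppose that $D^*\simeq\bigoplus_{i=1}^d\Sb(-b_i)$, and put $b_0=m-b_1-\cdots-b_d$. Then
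\[
\tau(b_0,b_1,\ldots,b_d)-\tau(\A)=\tau(b_0+n,b_1,\ldots,b_d)-\tau(\A\cup C)\ge0 .
\]
If this number is zero, then $\A$ and $\A\cup C$ are free with exponents $(b_0,b_1,\ldots,b_d)$ and $(b_0+n,b_1,\ldots,b_d)$.
\end{thm}

\begin{cor}\label{AD}
Consider the statements
\begin{enumerate}
\item $\A\cup C$ is free with exponents $(b_0+n,b_1,\ldots,b_d)$;
\item $\A$ is free with exponents $(b_0,b_1,\ldots,b_d)$;
\item $D^*\simeq\bigoplus_{i=1}^d\Sb(-b_i)$.
\end{enumerate}
If {\rm(3)} holds, then {\rm(1)} and {\rm(2)} are equivalent. If $C$ is irreducible, any two of the statements imply the third. If $C$ is a hyperplane, or $C$ is smooth and $d\ge4$, then freeness of both $\A$ and $\A\cup C$ forces all three to hold for some $b_0,\ldots,b_d$.
\end{cor}

For hyperplane arrangements, Theorem~\ref{division} is Abe's division theorem in its $b_2$ form \cite{adiv}, and Corollary~\ref{AD} is Terao's theorem \cite{t}. The local analysis is carried out in \S2, the theorems are proved in \S3, and \S4 contains examples.

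\section{Quasihomogeneity in codimension two}
Saito \cite{s} proved that an isolated hypersurface singularity $h$ is quasihomogeneous if and only if $h$ lies in the ideal of its partial derivatives. The next lemma is a standard consequence of the method of \cite{s}.

\begin{lem}\label{nilp}
Let $h\in\C\{x,y\}$ be reduced of multiplicity at least three. Suppose $\theta(h)\in\langle h\rangle$ for a vector field $\theta$ which vanishes at the origin and whose linear part is not nilpotent. Then $h$ is quasihomogeneous.
\end{lem}
\begin{proof}
By the Poincar\'e--Dulac normal form, there are formal coordinates and a field $\theta_s=\alpha x\partial_x+\beta y\partial_y\ne0$ which acts on each $\C[[x,y]]/\m^k$ as the semisimple part of $\theta$. Thus $\theta_s$ preserves $\langle h\rangle$. The components of $h$ in the eigenspaces of $\theta_s$ therefore lie in $\langle h\rangle$, and one of them, say $h'$, generates this ideal. The exponents $(i,j)$ occurring in $h'$ lie on a line $\alpha i+\beta j=c$.

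If $\alpha/\beta$ is not a positive rational number, the monomial of $h'$ of least degree divides all the others. Then $h'$ is a monomial times a unit, and since it is reduced, its multiplicity is at most two. So $\alpha/\beta$ is a positive rational number and $c\neq0$. It follows that $\theta_s(h)$ is a unit times $h$. Hence $h\in\langle h_x,h_y\rangle$ in $\C[[x,y]]$, and so in $\C\{x,y\}$. Now apply Saito's theorem.
\end{proof}

Put $h=fg$. For every vector field $\theta$ we have
\begin{equation}\label{leibniz}
f\theta(h)=f^2\theta(g)+\theta(f)h,
\end{equation}
so $f^2J_g\subseteq J_h$. We determine when the resulting map $f^2:\OO/J_g\to\OO/J_h$ is injective in codimension two. Let $\Omega^1(\log Y)$ be the dual of $\Der(\log Y)$, regarded as a sheaf of meromorphic one forms. We have
\[
f\,\Omega^1(\log\A\cup C)\subseteq\Omega^1(\log\A)\subseteq\Omega^1(\log\A\cup C).
\]
Where $Y=V(h)$ is free, Saito's criterion gives $\bigwedge^d\Omega^1(\log Y)=h^{-1}\Omega^d$.

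\begin{prop}\label{codim2}
Let $W\subseteq C$ be a codimension two component of $\Sing(\A)$. The following are equivalent.
\begin{enumerate}
\item[(a)] The map $f^2:\OO/J_g\to\OO/J_h$ is injective at the generic point of $W$.
\item[(b)] At the generic point of $W$,
\[
\Omega^1(\log\A)=f\,\Omega^1(\log\A\cup C)+\Omega^1+\OO\cdot dg/g.
\]
\item[(c)] $\A\cup C$ is quasihomogeneous along $W$.
\end{enumerate}
\end{prop}
\begin{proof}
(a)$\Leftrightarrow$(b). Work over the two dimensional regular local ring $\OO=\OO_{X,W}$. There is a free resolution
\[
0\longrightarrow\Der(\log\A)\longrightarrow\TT\oplus\OO\longrightarrow\OO\longrightarrow\OO/J_g\longrightarrow0,
\]
with maps $\theta\mapsto(\theta,-\theta(g)/g)$ and $(\theta,a)\mapsto\theta(g)+ag$. Hence
\[
\Ext^2(\OO/J_g,\OO)=\Omega^1(\log\A)/(\Omega^1+\OO\cdot dg/g),
\]
and the same holds with $h$ in place of $g$. By \eqref{leibniz}, multiplication by $f^2$ lifts to a map of resolutions. This map is $(\theta,a)\mapsto(f\theta,fa-\theta(f))$ in the middle and $\theta\mapsto f\theta$ on the left. So the induced map on $\Ext^2$ is $\omega\mapsto f\omega$. Since $\Ext^2(-,\OO)$ is an exact duality on modules of finite length, (a) holds exactly when this map is onto, which is (b).

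Condition (b) is an equality of coherent sheaves. It therefore holds if and only if it holds in the analytic stalk at one point of $W$, and then it holds at a general point of $W$.

(c)$\Rightarrow$(b). Choose coordinates as in the definition. The analytic factors of a weighted homogeneous polynomial are weighted homogeneous up to units. So we may take $f$ and $g$ to be weighted homogeneous in $x,y$, with Euler field $E$. By Saito's criterion, $\Der(\log\A)$ has basis $\partial_{t_i}$, $E$, $g_y\partial_x-g_x\partial_y$. Up to constants, the dual basis is $dt_i$, $dg/g$, $\sigma/g$, where $\sigma$ is the contraction of $dx\wedge dy$ with $E$. For the same reason $\sigma/h\in\Omega^1(\log\A\cup C)$. As $\sigma/g=f\cdot\sigma/h$, we obtain (b).

(b)$\Rightarrow$(c). Let $p$ be a general point of $W$. Then $W$ is smooth at $p$, the equality in (b) holds at $p$, and the analytic stalks $\Lambda'=\Omega^1(\log\A)_p$ and $\Lambda=\Omega^1(\log\A\cup C)_p$ are free. We bound the images of the three summands of (b) in the $d$ dimensional space $\Lambda'/\m\Lambda'$.

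At smooth points of $C$ off $\A$, the sheaf $\Omega^1(\log\A)/f\,\Omega^1(\log\A\cup C)$ is $\Omega^1_C$, of rank $d-1$. Such points accumulate at $p$, so $\Lambda'/f\Lambda$ needs at least $d-1$ generators. Thus the image of $f\Lambda$ has dimension at most one. Next, the map $\Omega^1_p/\m\Omega^1_p\to\Lambda'/\m\Lambda'$ is dual to the evaluation of $\Der(\log\A)$ at $p$. Logarithmic fields are tangent to every component of $\Sing(\A)$, so this map has rank at most $d-2$. The last summand contributes at most one dimension.

By (b), all three bounds are attained. Hence there are functions $t_1,\ldots,t_{d-2}$ vanishing at $p$, and a form $\omega\in\Lambda$, such that
\[
dt_1,\ldots,dt_{d-2},\ dg/g,\ f\omega
\]
is a basis of $\Lambda'$. The wedge product of these forms generates $g^{-1}\Omega^d$. So that of $dt_1,\ldots,dt_{d-2},dg/g,\omega$ generates $h^{-1}\Omega^d$, and the latter forms are a basis of $\Lambda$. The dual basis of $\Der(\log\A\cup C)_p$ contains fields $\delta_1,\ldots,\delta_{d-2},\theta$ with
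\[
\delta_i(t_j)=\delta_{ij},\qquad\theta(t_j)=0,\qquad\theta(g)=g.
\]

Let $Z$ be the smooth surface germ $t_1=\cdots=t_{d-2}=0$. The flows of the $\delta_i$ preserve $\A$ and $C$. Composing them identifies $(X,\A,C)$ near $p$ with the product of $(Z,\A\cap Z,C\cap Z)$ and $\C^{d-2}$. In particular $h|_Z$ is reduced. It has multiplicity at least three, since $p\in C\cap\Sing(\A)$. The field $\theta$ restricts to a field on $Z$ tangent to this singular curve, so it vanishes at $p$. Its linear part fixes the initial form of $g|_Z$, and so is not nilpotent. By Lemma~\ref{nilp}, $h|_Z$ is quasihomogeneous, which proves (c).
\end{proof}

\section{Main Theorem}
We now prove Theorem~\ref{main}, using a variant of the diagram in \cite[\S3]{sty}. In local equations, consider
\[
\begin{CD}
0@>>>\TT_X@>{\cdot f}>>\TT_X@>>>\TT_X/f\TT_X@>>>0\\
@.@VV{\theta\mapsto\theta(g)}V@VV{\theta\mapsto\theta(h)}V@VV{\gamma}V\\
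0@>>>\OO/\langle g\rangle@>{\cdot f^2}>>\OO/\langle h\rangle@>>>\OO/\langle h,f^2\rangle@>>>0.
\end{CD}
\]
The left square commutes by \eqref{leibniz}, and the bottom row is exact because $f$ and $g$ are coprime. Globally, the first two vertical arrows are the maps $\TT_X(-C)\to\OO_\A(\A-C)$ and $\TT_X\to\OO_{\A\cup C}(\A+C)$ from \eqref{basic}.

A class $\theta$ lies in $\ker\gamma$ when $g\theta(f)+f\theta(g)\in\langle fg,f^2\rangle$. Reducing modulo $f$ shows that $\theta(f)\in\langle f\rangle$, and dividing by $f$ then gives $\theta(g)\in\langle f,g\rangle$. The converse is clear, so $\ker\gamma=\Der(\log\A|_C)$. The snake lemma shows that \eqref{seq} is left exact, and it gives the exact sequence
\begin{equation}\label{long}
0\to\coker\rho\to\OO_{\Sigma_\A}(\A-C)\stackrel{\cdot f^2}{\longrightarrow}\OO_{\Sigma_{\A\cup C}}(\A+C)\to\frac{\OO_X}{J_{\A\cup C}+I_C^2}(\A+C)\to0 .
\end{equation}
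This proves (1). Explicitly, if $\theta$ is tangent to $C$ and $\theta(g)\equiv bf$ modulo $g$, then $\theta|_C$ lifts exactly when $b\in J_\A$. Part (2) follows from (1) and Proposition~\ref{codim2}.

The sheaf $\coker\rho$ is an $\OO_C$--module, and by \eqref{long} it embeds in a twist of $\OO_{\Sigma_\A}$. Therefore
\begin{equation}\label{ass}
\text{each associated point of $\coker\rho$ is an associated point of $\Sigma_\A$ lying on $C$.}
\end{equation}
Under the hypothesis of (3), these points are generic points of codimension two components of $\Sing(\A)$. A coherent sheaf with no associated point is zero, so (3) follows from (2). \qed

\subsection{Surfaces and isolated singularities}
The sequence \eqref{long} identifies the line bundle whose degree is computed in \cite{dim}, and it does so on any surface. Write $\mu_p$ and $\tau_p$ for the Milnor and Tjurina numbers at $p$.

\begin{cor}\label{surface}
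Let $X$ be a surface and $C$ a smooth curve. For $p\in\A\cap C$ put $\epsilon_p=(\mu_p-\tau_p)(\A\cup C)-(\mu_p-\tau_p)(\A)$. Then there is an exact sequence
\[
0\to\Der(\log\A)(-C)\to\Der(\log\A\cup C)\to\OO_C\Big(-K_C-\sum_{p\in\A\cap C}(1+\epsilon_p)p\Big)\to0 .
\]
\end{cor}
\begin{proof}
We must show that $\coker\rho$ has length $\epsilon_p$ at $p$. Take coordinates with $f=x$, and let $k$ be the intersection number of $\A$ and $C$ at $p$. The ideal $\mathfrak a=J_h+\langle x^2\rangle=\langle x^2,g+xg_x,xg_y\rangle$ satisfies
\[
\mathfrak a+\langle x\rangle=\langle x,g\rangle\quad\text{and}\quad\mathfrak a:x=\langle x,g,g_y\rangle .
\]
So its colength is $k+(k-1)$, which equals $\mu_p(\A\cup C)-\mu_p(\A)$ by \cite[Theorem 6.5.1]{w}. Now add up the lengths in \eqref{long}.
\end{proof}

Some associated points of higher codimension cause no obstruction. We use the following theorem of Kersken \cite{ker} and Aleksandrov \cite{alek}. Let weighted homogeneous polynomials $f,g$ define a complete intersection in $\C^c$, $c\ge3$, with an isolated singularity. Then the vector fields preserving $\langle f,g\rangle$ are generated by the Euler field, by the $f\partial_i$ and $g\partial_i$, and by the $3\times3$ minors of the matrix with rows $(\partial_i)$, $(\partial_if)$, $(\partial_ig)$.

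\begin{prop}\label{icis}
Suppose $(\A,C)$ satisfies {\rm(Q)}. For each associated subvariety $W\subseteq C$ of $\Sigma_\A$ of codimension $c\ge3$, suppose that near some point of $W$ the pair $(\A,C)$ is analytically the product of $W$ with a pair of weighted homogeneous hypersurfaces in $\C^c$, with the same weights, whose intersection scheme has an isolated singularity. Then \eqref{seq} is exact.
\end{prop}
\begin{proof}
By \eqref{ass} and Theorem~\ref{main}(2), it suffices to show that $\rho$ is onto at the given point of each $W$. The equality $J_h:f^2=J_g$ is preserved by flat base change, so we may work in $\C^c$. Let $\theta$ be tangent to $C$ with $\theta(g)\in\langle f,g\rangle$. By the quoted theorem, $\theta=\theta_0+g\xi+f\eta$ with $\theta_0$ tangent to both $\A$ and $C$. Then $\theta-f\eta$ is tangent to $C$. It is also tangent to $\A$, since it equals $\theta_0+g\xi$. So it lifts $\theta|_C$.
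\end{proof}

\subsection{Optimality}
To prove Theorem~\ref{sharp}, we take for $C$ the preimage of a hypersurface containing the branch locus of a suitable map from $\A$ to $\C^{d-1}$.

\begin{prop}\label{kill}
Let $g\in P=\C[x_1,\ldots,x_d]$ be reduced, and let $W_1,\ldots,W_s$ be the codimension two components of the singular locus of $\A=V(g)$. For each $b\in J_g^{un}$ there is a reduced $f\in P$, coprime to $g$ and vanishing identically on no $W_i$, such that $bf^2\in J_{fg}$.
\end{prop}
\begin{proof}
Let $\pp_i$ be the ideal of $W_i$, let $\rr=\bigcap\pp_i$, and let $B$ be the semilocal ring of $P$ at the $\pp_i$. Let $V\subseteq\rr^{k+1}$ be spanned by the products of a finite set of generators of $\rr^{k+1}$ with $1,x_1,\ldots,x_d$, where $k$ is chosen below. We construct a map $u=(u_2,\ldots,u_d):\C^d\to\C^{d-1}$, and use the vector field
\[
v(\phi)=\det\frac{\partial(\phi,u_2,\ldots,u_d)}{\partial(x_1,\ldots,x_d)},
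\]
which kills each $u_j$. If $s=0$, skip Step 1 and let the $u_j$ be general polynomials of degree one.

\emph{Step 1: arranging that $b\in\langle g,v(g)\rangle B$.} Write $b\equiv w(g)$ modulo $gB$, where the vector field $w$ has coefficients in $B$. Since $f^2J_g\subseteq J_{fg}$, we may add a general constant field $\partial$ to $w$, and $\partial(g)$ to $b$. Then $b$ is coprime to $g$, and $w$ is tangent to no $W_i$. A vector space over $\C$ is not a finite union of proper subspaces, so there is $z\in\rr$ such that $w(z)$ is a unit of $B$. Dividing $w$ by this unit, we get
\[
w(z)=1,\qquad\langle g,w(g)\rangle B=\langle g,b\rangle B .
\]
Choose $k\ge2$ with $\rr^{k-1}B\subseteq\langle g,b\rangle B$, and define
\[
\Phi(y)=\sum_{j=0}^k\frac{(-z)^j}{j!}\,w^j(y).
\]
Then $w(\Phi(y))=(-z)^kw^{k+1}(y)/k!$ lies in $\rr^kB$, and $d\Phi(y)\equiv dy-w(y)dz$ modulo $\rr$.

Let $q\in P$ be a unit of $B$ such that $qw$ has polynomial coefficients. Then $\Phi(y)\in P$ for $y\in q^{2k}P$. Take $y_2,\ldots,y_d$ to be $q^{2k}$ times general polynomials of degree one, so that $dz,dy_2,\ldots,dy_d$ is a basis of $\Omega^1_B$. Let $u_j$ be the sum of $\Phi(y_j)$ and a general element of $V$. Then $w(u_j)\in\rr^kB$, and $dz,du_2,\ldots,du_d$ is a basis of $\Omega^1_B$. In particular $v(z)$ is a unit of $B$.

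The field $v-v(z)w$ kills $z$ and sends each $u_j$ into $\rr^kB$, so its coefficients lie in $\rr^kB\subseteq\rr\langle g,b\rangle B$. By Nakayama's lemma, $\langle g,v(g)\rangle B=\langle g,b\rangle B$. Moreover $z,u_2,\ldots,u_d$ are local coordinates at a general point of $W_i$, and $z$ vanishes on $W_i$. So the closure $\Gamma_i$ of $u(W_i)$ is a hypersurface in $\C^{d-1}$. It does not depend on the chosen elements of $V$.

\emph{Step 2: the critical scheme.} On the smooth locus $\A^\circ$ of $\A$, the function $v(g)$ defines the critical scheme of $u|_{\A^\circ}$. The space $V$ generates the $1$-jets of functions at every point of $\A^\circ$. Hence the evaluation map from $\A^\circ\times V^{d-1}$ to the space of $1$-jets of maps $\A^\circ\to\C^{d-1}$ is smooth. In this jet space the critical jets form a reduced divisor, and the critical jets with value in $\bigcup\Gamma_i$ have codimension two. Pass to a general fiber over $V^{d-1}$. We find that the critical scheme of $u|_{\A^\circ}$ is a reduced, possibly empty, divisor, and none of its components $Z_j$ maps into any $\Gamma_i$. In particular $v(g)$ is coprime to $g$, and $u$ is dominant on each component of $\A$.

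\emph{Step 3: the choice of $f$.} The closure of $u(Z_j)$ is irreducible of dimension at most $d-2$ and differs from $\Gamma_i$, so it does not contain $\Gamma_i$. Choose a nonconstant polynomial $\varphi$ on $\C^{d-1}$ which vanishes on every $u(Z_j)$ and on no $\Gamma_i$. Let $f$ be a reduced equation of $V(\varphi\circ u)$. Then $f$ is coprime to $g$ and vanishes identically on no $W_i$. Since $v(\varphi\circ u)=0$, we have $v(f)\in\langle f\rangle$.

The ideal $\langle g,v(g)\rangle$ is a complete intersection, so its associated primes are among those of the $W_i$ and the $Z_j$. At $W_i$ it contains $b$, by Step 1. At $Z_j$ it is radical, so it contains $f$. Hence $bf\equiv a\,v(g)$ modulo $g$ for some $a\in P$. It follows that $a\,v(fg)\equiv bf^2$ modulo $fg$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{sharp}]
Under (Q), Theorem~\ref{main} shows that $J_{\A\cup C}:I_C^2$ agrees with $J_\A$ at the generic point of each codimension two component of $\Sing(\A)$. This gives the inclusion.

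Choose coordinates so that no such component, and no component of $\A$, lies in a coordinate hyperplane. In each standard chart, apply Proposition~\ref{kill} to a finite set of generators of $J_\A^{un}$. Let $C$ be the union of the closures of the resulting hypersurfaces. It has no component in common with $\A$. It contains no codimension two component of $\Sing(\A)$, so (Q) holds vacuously. By \eqref{leibniz}, the ideal $J_{\A\cup C}:I_C^2$ can only grow when components are added to $C$. So it contains all the chosen generators, and equals $J_\A^{un}$. The last assertion follows from Theorem~\ref{main}(1).
\end{proof}

\subsection{Freeness}
Let $Y\subseteq\p^d$ be reduced of degree $b$. The graded form of \eqref{basic} gives
\[
\HS(D(Y),t)=\frac{d+1+t-t^{1-b}}{(1-t)^{d+1}}+t^{1-b}\HS(S/J_Y,t).
\]
Expanding at $t=1$, we find that for any integers $b_0,\ldots,b_d$ with sum $b$,
\begin{equation}\label{limit}
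\lim_{t\to1}\,(1-t)^{d-1}\Big(\frac{\sum t^{b_i}}{(1-t)^{d+1}}-\HS(D(Y),t)\Big)=\tau(b_0,\ldots,b_d)-\tau(Y).
\end{equation}

Put $M=D(\A)$ and $N=D(\A\cup C)$. The module $F=N/fM$ is the image of $\rho$, so $F\subseteq D^*$, and the support of $D^*/F$ has codimension at least two in $\Spec\Sb$. The module $I=M/N$ embeds in $\Sb(n-1)$ by $\theta\mapsto\theta(f)$. Thus $I$ is torsion free over $\Sb$, and it has rank one on each component of $C$. We have an exact sequence
\begin{equation}\label{FMI}
0\longrightarrow F\longrightarrow M/fM\longrightarrow I\longrightarrow0 .
\end{equation}

\begin{proof}[Proof of Theorem~\ref{division}]
At a prime of $\Sb$ of height at most one, both $F=D^*$ and $M/fM$ are free. There $I$ is maximal Cohen--Macaulay of finite projective dimension, hence free. So \eqref{FMI} is a sequence of vector bundles on a $\C^*$--stable open set $U\subseteq\Spec\Sb$ whose complement has codimension at least two. By Saito's criterion, $\det M\simeq S(-m)$ wherever $M$ is locally free. Taking determinants in \eqref{FMI} gives $I|_U\simeq\Sb(-b_0)|_U$, compatibly with the grading. Since $\Sb$ is Cohen--Macaulay and $I$ is torsion free, taking sections over $U$ gives a graded inclusion $I\subseteq\Sb(-b_0)$. Put
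\[
L_1=D^*/F,\qquad L_2=\Sb(-b_0)/I,\qquad L=L_1\oplus L_2 .
\]
Then $\dim L\le d-2$. From \eqref{FMI} and $I=M/N$ we obtain
\begin{align*}
\HS(M,t)&=\frac{t^{b_0}+t^{b_1}+\cdots+t^{b_d}}{(1-t)^{d+1}}-\frac{\HS(L,t)}{1-t^n},\\
\HS(N,t)&=\frac{t^{b_0+n}+t^{b_1}+\cdots+t^{b_d}}{(1-t)^{d+1}}-\frac{\HS(L,t)}{1-t^n}+\HS(L_2,t).
\end{align*}
Let $e=\lim_{t\to1}(1-t)^{d-2}\HS(L,t)\ge0$. By \eqref{limit}, both differences in the theorem are equal to $e/n$.

Suppose $e=0$. We show that $L=0$ by a local cohomology argument of a familiar kind; compare \cite{ay,kol}. If $L\neq0$, let $\pp\subseteq S$ be a minimal prime of $L$. As $e=0$, its height $r$ is at least four. Localize at $\pp$, and write $H^i$ for local cohomology at $\pp$. Now $L$ has finite length and $\Sb$ has depth at least three, so
\[
H^1(F)=L_1,\qquad H^1(I)=L_2,\qquad H^2(F)=H^2(I)=0 .
\]
By \eqref{FMI}, $H^2(M/fM)=0$. Hence multiplication by $f$ is onto on $H^2(M)$.

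Since $M$ is reflexive, $\pdim M_{\mathfrak q}<r-2$ for every prime $\mathfrak q\subsetneq\pp$. So $\Ext^{r-2}(M,S)$ has finite length, and by local duality so does $H^2(M)$. Nakayama's lemma gives $H^2(M)=0$. As $H^1(M)=0$ too, we get $H^1(M/fM)=0$. The exact sequence
\[
0=H^0(I)\to H^1(F)\to H^1(M/fM)\to H^1(I)\to H^2(F)=0
\]
now shows that $L_\pp=0$, a contradiction.

Thus $F=D^*$ and $I=\Sb(-b_0)$ are free over $\Sb$. Lift homogeneous bases of $F$ and $I$ to elements $\theta_1,\ldots,\theta_d\in N$ and $\theta_0\in M$. By \eqref{FMI} and Nakayama's lemma, these $d+1$ elements generate $M$. Since $M$ has rank $d+1$, they form a basis. The kernel $N$ of $M\to I$ then has basis $f\theta_0,\theta_1,\ldots,\theta_d$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{AD}]
Assume (3). If (1) or (2) holds, then $b_0=m-b_1-\cdots-b_d$, and by \eqref{limit} one of the two differences in Theorem~\ref{division} vanishes. So (1) and (2) both hold.

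Next suppose that $M$ is free and $I\simeq\Sb(-b_0)$. Then \eqref{FMI} splits, so $F$ is free, and its degrees are the exponents of $\A$ with $b_0$ removed. Also $F=D^*$, because $D^*$ is torsion free and agrees with the free module $F$ outside codimension two in $\Spec\Sb$. So (2) and (3) hold, and hence so does (1). It remains to show that $I$ is free in the two other cases.

If $C$ is irreducible and (1) and (2) hold, then $I$ has the Hilbert series of $\Sb(-b_0)$. It is torsion free over the domain $\Sb$, so a nonzero element of degree $b_0$ generates it freely.

Finally, if $C$ is a hyperplane, or is smooth with $d\ge4$, then $\Sb$ is factorial, by Grothendieck's theorem \cite[Expos\'e XI]{sga} in the second case. If $M$ and $N$ are free, then $I=M/N$ is a maximal Cohen--Macaulay $\Sb$--module of rank one. It is therefore reflexive, and so free.
\end{proof}

\section{Examples}
\begin{exm}
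We return to Example~\ref{firstex}. The degree three part of $J_\A$ is spanned by
\[
yz(2x+y+z),\qquad xz(x+2y+z),\qquad xy(x+y+2z).
\]
Each of the monomials $y^2z$, $x^2z$, $x^2y$ occurs in just one of these, so $xyz\notin J_\A$ at the origin. By \eqref{long}, $\theta|_C$ does not lift.

An isolated singularity of $\A$ can obstruct in the same way. For $g=xy-z^2$ and $f=xy$ in $\C^3$, the field $z\partial_z$ sends $g$ to $2g-2f$, and $-2\notin J_\A$. Here $\A\cap C$ is nonreduced, so Proposition~\ref{icis} does not apply.
\end{exm}

\begin{exm}
In $\p^3$, let $\A=V(xy(x+y))$, which is free, and let $C$ be the smooth quadric $V(xw+yz)$. A general plane $z=\lambda w$ meets $\A\cup C$, near $W=V(x,y)$, in four concurrent lines. This is a quasihomogeneous singularity, but its cross ratio varies with $\lambda$. So $\A\cup C$ is not quasihomogeneous along $W$, and by Theorem~\ref{main}(2), $\rho$ fails to be onto at every point of $W$. Thus (Q) cannot be replaced by quasihomogeneity of transversal slices.
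\end{exm}

\begin{exm}
Corollary~\ref{AD} applies to smooth hypersurfaces of every degree and dimension. The hyperplanes $y_i+\cdots+y_j=0$, $0\le i\le j\le d$, form a braid arrangement, with exponents $(1,2,\ldots,d+1)$. Deleting $H=V(y_0+\cdots+y_d)$ leaves a free arrangement with exponents $(1,\ldots,d,d)$; see \cite{ot}. Substitute $y_i=x_i^n$. Let $\A$ be the reduced preimage of the deleted arrangement, and let $C$ be the preimage of $H$, which is the Fermat hypersurface.

A logarithmic field $\sum a_i(y)y_i\partial_{y_i}$ of degree $k+1$ lifts to a multiple of $\sum a_i(x^n)x_i\partial_{x_i}$, of degree $kn+1$. By Saito's criterion, $\A$ and $\A\cup C$ are free. They share the exponents $kn+1$ for $0\le k\le d-1$, and their remaining exponents are $(d-1)n+1$ and $dn+1$.

A codimension two flat in $H$ lies on at most one coordinate hyperplane. So at a general point of $\A\cap C$, the divisor $\A\cup C$ is locally a hyperplane arrangement or has equation $x_iu(x_i^n+u)$ in suitable coordinates. Hence (Q) holds, and Corollary~\ref{AD} gives $D(\A|_C)\simeq\bigoplus_{k=0}^{d-1}\Sb(-kn-1)$. Removing the Euler field, we obtain the splitting
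\[
\Der(\log\A|_C)\simeq\bigoplus_{k=1}^{d-1}\OO_C(-kn).
\]
\end{exm}

\begin{exm}
The bound $d\ge4$ in Corollary~\ref{AD} is sharp. In $\p^3$, $\A=V(xy)$ has exponents $(0,0,1,1)$. Let $C=V(xw-yz)$. The fields
\[
x\partial_x+y\partial_y,\quad z\partial_z+w\partial_w,\quad x\partial_x+z\partial_z,\quad x\partial_z+y\partial_w
\]
are tangent to $\A\cup C$ and have determinant $\pm xy(xw-yz)$. So $\A\cup C$ has exponents $(1,1,1,1)$, and two exponents have changed. In $\p^2$, the smooth cubic of \cite{sty} changes the exponents of the braid arrangement from $(1,2,3)$ to $(1,4,4)$.
\end{exm}

\noindent{\bf Concluding remarks.} Two questions are left open.
\begin{enumerate}
\item At an associated point of $\Sigma_\A$ of codimension at least three, our necessary and sufficient condition is the algebraic one of Theorem~\ref{main}(1), while Proposition~\ref{icis} is only sufficient. Is there a geometric characterization there, like Theorem~\ref{main}(2)?
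\item The hypersurface constructed for Theorem~\ref{sharp} is usually singular. Which submodules of $J_\A^{un}/J_\A$ occur as $\coker\rho$ when $C$ is smooth?
\end{enumerate}

\begin{thebibliography}{99}
\bibitem{adiv} T. Abe, \emph{Divisionally free arrangements of hyperplanes}, Invent. Math. \textbf{204} (2016), 317--346.
\bibitem{apd} T. Abe, \emph{Projective dimensions of hyperplane arrangements}, arXiv:2009.04101.
\bibitem{ak} T. Abe, H. Kawanoue, \emph{Cokernels of the Euler restriction map of logarithmic derivation modules}, arXiv:2406.00305.
\bibitem{atw} T. Abe, H. Terao, M. Wakefield, \emph{The Euler multiplicity and addition-deletion theorems for multiarrangements}, J. London Math. Soc. \textbf{77} (2008), 335--348.
\bibitem{ay} T. Abe, M. Yoshinaga, \emph{Free arrangements and coefficients of characteristic polynomials}, Math. Z. \textbf{275} (2013), 911--919.
\bibitem{alek} A. G. Aleksandrov, \emph{Cohomology of a quasihomogeneous complete intersection}, Math. USSR Izv. \textbf{26} (1986), 437--477.
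\bibitem{dim} A. Dimca, \emph{On free and plus-one generated curves arising from free curves by addition-deletion of a line}, arXiv:2310.08972.
\bibitem{sga} A. Grothendieck, \emph{Cohomologie locale des faisceaux coh\'erents et th\'eor\`emes de Lefschetz locaux et globaux (SGA 2)}, North-Holland, 1968.
\bibitem{hh} A. Hefez, M. E. Hernandes, \emph{Colengths of fractional ideals and Tjurina number of a reducible plane curve}, arXiv:2409.11153.
\bibitem{ker} M. Kersken, \emph{Regul\"are Differentialformen}, Manuscripta Math. \textbf{46} (1984), 1--25.
\bibitem{kol} J. Koll\'ar, \emph{Grothendieck--Lefschetz type theorems for the local Picard group}, J. Ramanujan Math. Soc. \textbf{28A} (2013), 267--285.
\bibitem{mac} A. M\u{a}cinic, \emph{Deletion-addition of a smooth conic for free curves}, arXiv:2408.11714.
\bibitem{ot} P. Orlik, H. Terao, \emph{Arrangements of hyperplanes}, Springer, 1992.
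\bibitem{pok} P. Pokora, \emph{Chern classes, Poincar\'e polynomials, and Bernstein--Sato polynomials of plane curves}, arXiv:2611.27297.
\bibitem{s} K. Saito, \emph{Quasihomogene isolierte Singularit\"aten von Hyperfl\"achen}, Invent. Math. \textbf{14} (1971), 123--142.
\bibitem{slog} K. Saito, \emph{Theory of logarithmic differential forms and logarithmic vector fields}, J. Fac. Sci. Univ. Tokyo Sect. IA Math. \textbf{27} (1980), 265--291.
\bibitem{cmh} H. Schenck, \emph{Elementary modifications and line configurations in $\p^2$}, Comment. Math. Helv. \textbf{78} (2003), 447--462.
\bibitem{sty} H. Schenck, H. Terao, M. Yoshinaga, \emph{Logarithmic vector fields for curve configurations in $\p^2$ with quasihomogeneous singularities}, Math. Res. Lett. \textbf{25} (2018), 1977--1992; arXiv:1407.3237.
\bibitem{cmh2} H. Schenck, \c{S}. Toh\u{a}neanu, \emph{Freeness of conic-line arrangements in $\p^2$}, Comment. Math. Helv. \textbf{84} (2009), 235--258.
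\bibitem{t} H. Terao, \emph{Arrangements of hyperplanes and their freeness I}, J. Fac. Sci. Univ. Tokyo Sect. IA Math. \textbf{27} (1980), 293--312.
\bibitem{w} C. T. C. Wall, \emph{Singular points of plane curves}, Cambridge University Press, 2004.
\end{thebibliography}

\end{document}
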